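# A short proof that connected Kronecker graphs have bounded diameter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Łuczak and Tabor proved that the stochastic Kronecker graph a.a.s. has bounded diameter whenever it is a.a.s. connected. We give a short, self-contained proof with explicit constants. In any graph, few edges lie on no short cycle. It follows that in a sufficiently dense random subgraph of an edge-transitive graph, the two ends of every edge of the host graph are close. We apply this to a distance graph of the cube. The proof uses no exploration of random neighbourhoods and no concentration inequality.

## 1. Introduction

Fix $\alpha,\beta,\gamma\in[0,1]$ with $\alpha\ge\gamma$, and identify $\{0,1\}^n$ with the family of subsets of $[n]=\{1,\dots,n\}$. The *Kronecker graph* $K=K(n,\alpha,\beta,\gamma)$, introduced in [4], is the random graph on this vertex set in which distinct vertices $u,v$ are adjacent, independently of all other pairs, with probability
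$$
p_{uv}=\alpha^{|u\cap v|}\,\beta^{|u\triangle v|}\,\gamma^{\,n-|u\cup v|}\qquad(0^0=1).
$$
We write a.a.s. for "with probability tending to 1 as $n\to\infty$". We prove the following.

**Theorem.**

**(a)** *Suppose $\beta+\gamma>1$. Let $k,\ell$ be positive integers with $(\beta+\gamma)^k>2$ and $2\ell\min(\beta,\gamma)>\beta+\gamma$. Then a.a.s.*
$$\operatorname{diam}K\le(2k-1)(2\ell+1).$$

**(b)** *Suppose $\beta=1$, $\gamma=0$ and $\alpha>0$. Let $r$ be a positive integer with $\alpha(1+\alpha^2)^r>1$. Then a.a.s.*
$$\operatorname{diam}K\le 4r+2.$$

Such integers always exist, since $\beta+\gamma>1$ forces $\beta,\gamma>0$. So this is the full main theorem of Łuczak and Tabor [5, Theorem 2], with explicit constants.

### Previous work

Mahdian and Xu [6] proved that the diameter is a.a.s. bounded when $\beta+\gamma>1$ and $\gamma\le\beta\le\alpha$. Radcliffe and Young [7] showed that $K$ is a.a.s. connected exactly in cases (a) and (b). Łuczak and Tabor [5] then proved that the diameter is a.a.s. bounded in both cases. I know of no other approach that covers the whole range.

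Almost all the work in [5] concerns case (a). After reducing to even $n$, the authors pass to the middle layer of the cube and construct an auxiliary random graph for each pair of nearby vertices. They explore the neighbourhoods of the two vertices and show, by a contradiction argument about growth rates, that these meet with probability at least $1/4$. Talagrand's inequality amplifies this probability. Three further lemmas connect the remaining vertices to the middle layer.

### What is new

The contribution is the proof of (a). We observe that $K$ contains a random subgraph of a single edge-transitive graph, which spans the whole cube and has bounded diameter. A first-moment count of the edges that lie on no short cycle (Lemma 2) then does the rest. This removes the exploration argument, Talagrand's inequality, the middle layer, the routing to that layer, and the distinction between even and odd $n$. The only result used without proof is Stirling's formula.

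Several ingredients are borrowed. Lemma 1 is the classical Moore bound, whose use for preserving distances is familiar from graph spanners [1]. The count in Lemma 2 is a bounded-length analogue of the sampling lemma of Karger, Klein and Tarjan [3]. Kapralov and Panigrahy [2] also relate spanners to the probability that the ends of an edge stay close after sampling. Replacing $\alpha$ by $\gamma$, and splitting the random graph into sparser copies, both occur in [5]. The short proof of (b) is the common-neighbour argument of [5], which we give in full for completeness.

## 2. Random subgraphs of edge-transitive graphs

In this section $k$ is any positive integer.

**Lemma 1 (Moore bound).** *A graph with $N$ vertices and no cycle of length at most $2k$ has at most $2N^{1+1/k}$ edges.*

*Proof.* Put $D=N^{1/k}$ and suppose there are more than $2DN$ edges. Repeatedly delete vertices of degree at most $2D$. This removes at most $2DN$ edges, so it leaves a nonempty graph with minimum degree greater than $2D\ge D+1$. From any remaining vertex there are more than $D^k=N$ non-backtracking walks of length $k$, so two of them have the same endpoint. In a forest a non-backtracking walk is determined by its ends. Hence the union of these two walks, which has at most $2k$ edges, contains a cycle. This is a contradiction. ∎

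A graph $H$ is *edge-transitive* if any edge can be mapped to any other by an automorphism. Let $H_p$ be the random spanning subgraph that keeps each edge of $H$ independently with probability $p$. Vertices in different components are at distance $\infty$.

**Lemma 2.** *Let $H$ be an edge-transitive $d$-regular graph on $N$ vertices, let $0<p\le1$, and let $t$ be a positive integer. Then for every edge $uv$ of $H$,*
$$
\mathbb P\big(\operatorname{dist}_{H_p}(u,v)\ge 2k\big)\le\left(\frac{4tN^{1/k}}{pd}\right)^{t}.
$$

*Proof.* By edge-transitivity, the probability on the left is the same for all edges $uv$ of $H$. Denote it by $q(p)$.

Call an edge *lonely* if it belongs to $H_p$ but lies on no cycle of length at most $2k$ in $H_p$. Thus $uv$ is lonely exactly when
$$
uv\in H_p\qquad\text{and}\qquad \operatorname{dist}_{H_p-uv}(u,v)\ge 2k .
$$
These two events are independent, because the second depends only on the other edges. The first has probability $p$. The second has probability at least $q(p)$, because deleting an edge cannot decrease a distance.

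The lonely edges form a graph with no cycle of length at most $2k$, so Lemma 1 gives
$$
\frac{Nd}{2}\,p\,q(p)\;\le\;\mathbb E[\text{number of lonely edges}]\;\le\;2N^{1+1/k}.
$$
Hence $q(p)\le 4N^{1/k}/(pd)$ for every $p\in(0,1]$.

The union of $t$ independent copies of $H_{p/t}$ contains each edge independently with probability at most $p$, so it can be coupled to lie inside $H_p$. If $u$ and $v$ are at distance at least $2k$ in $H_p$, the same then holds in every copy. Therefore
$$
q(p)\le q(p/t)^t\le\left(\frac{4tN^{1/k}}{pd}\right)^{t}.\qquad ∎
$$

## 3. Proof of (a)

Let $H(n,m)$ be the graph on the subsets of $[n]$ in which $u$ and $v$ are adjacent when $|u\triangle v|=m$. It is $\binom nm$-regular. It is also edge-transitive: the automorphism $x\mapsto x\triangle u$, followed by a suitable permutation of $[n]$, sends the edge $\{u,v\}$ to $\{\emptyset,[m]\}$.

**Lemma 3.** *If $m$ is odd and $2\ell\min(m,n-m)\ge n$, then $\operatorname{diam}H(n,m)\le2\ell+1$.*

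*Proof.* A step in $H(n,m)$ flips any $m$ coordinates. Put $s=\min(m,n-m)$. Any set $Z$ of $2j\le2s$ coordinates can be flipped in two steps, as follows. Split $Z$ into halves $A$ and $B$, and choose a set $C$ of $m-j$ coordinates outside $Z$, which is possible since $0\le m-j\le n-2j$. Flip $A\cup C$ and then $B\cup C$.

If $|u\triangle v|$ is even, then $u\triangle v$ is a disjoint union of at most $\ell$ such sets $Z$, so $u$ and $v$ are at distance at most $2\ell$. If $|u\triangle v|$ is odd, one arbitrary step makes it even, because $m$ is odd. ∎

*Proof of (a).* Let $\theta=\beta/(\beta+\gamma)\in(0,1)$, and let $m$ be an odd integer with $|m-\theta n|\le1$. Take $n$ large and put
$$
H=H(n,m),\qquad d=\binom nm,\qquad p=\beta^m\gamma^{\,n-m}.
$$
Since $2\ell\min(\theta,1-\theta)>1$, Lemma 3 gives $\operatorname{diam}H\le2\ell+1$. Since $\alpha\ge\gamma$, every edge $uv$ of $H$ has $p_{uv}\ge p$, so we can couple the graphs so that $H_p\subseteq K$.

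By Stirling's formula,
$$
pd=(\beta+\gamma)^n\binom nm\theta^m(1-\theta)^{n-m}=\Theta\!\left(\frac{(\beta+\gamma)^n}{\sqrt n}\right).
$$
As $\beta+\gamma>2^{1/k}$, it follows that $4n\,2^{n/k}/(pd)\le1/8$ for large $n$. By Lemma 2 with $N=2^n$ and $t=n$, the ends of a given edge of $H$ are at distance at least $2k$ in $K$ with probability at most $8^{-n}$.

The graph $H$ has fewer than $4^n$ edges. So, with probability at least $1-2^{-n}$, the ends of every edge of $H$ are at distance at most $2k-1$ in $K$. In that event
$$
\operatorname{diam}K\le(2k-1)\operatorname{diam}H\le(2k-1)(2\ell+1).\qquad ∎
$$

## 4. Proof of (b)

Now $p_{ux}=\alpha^{|u\cap x|}$ whenever $u\cup x=[n]$. In particular, every vertex $u$ is adjacent to its complement $\bar u$ with probability 1. Put $h=\lceil n/(2r)\rceil$ and $c=\alpha(1+\alpha^2)^r>1$.

Consider a pair $u\subsetneq v$ with $|u|\ge n/2$ and $|v\setminus u|\le h$. For each $S\subseteq u$, the vertex $x=\bar u\cup S$, unless it equals $u$ or $v$, is a common neighbour of $u$ and $v$ with probability $\alpha^{2|S|+|v\setminus u|}\ge\alpha^{2|S|+h}$. These events are independent, since they involve disjoint pairs of edges. Using $1-y\le e^{-y}$, and allowing for the at most two excluded sets $S$, we see that $u$ and $v$ have no common neighbour with probability at most
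$$
\exp\Big(2-\sum_{S\subseteq u}\alpha^{2|S|+h}\Big)
=\exp\Big(2-\alpha^h(1+\alpha^2)^{|u|}\Big)
\le\exp\Big(2-\alpha\,c^{\,n/(2r)}\Big)=o(4^{-n}).
$$
So a.a.s. every such pair has a common neighbour.

A set of size at least $n/2$ can be enlarged to $[n]$ in at most $r$ stages, each adding at most $h$ elements. It is therefore within distance $2r$ of $[n]$. Every smaller set is adjacent to its complement, so it is within distance $2r+1$ of $[n]$. Hence $\operatorname{diam}K\le4r+2$. ∎

## 5. A remark on the constant

This remark is not needed for the theorem. In case (a), put $\kappa=\log 2/\log(\beta+\gamma)\ge1$ and $\mu=\min(\beta,\gamma)$. Taking $k=\lfloor\kappa\rfloor+1$ and $\ell=\lfloor1/\mu\rfloor+1$ shows that a.a.s.
$$
\operatorname{diam}K\le(2\kappa+1)(2/\mu+3)\le15\kappa/\mu .
$$

Conversely, suppose $\alpha=\gamma$. Then every vertex has expected degree at most $(\beta+\gamma)^n$. The expected number of paths of length $j$ from a fixed vertex is therefore at most $(\beta+\gamma)^{jn}$, which is $o(2^n)$ for each $j<\kappa$. By Markov's inequality, a.a.s. $\operatorname{diam}K\ge\kappa$.

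Thus, when $\alpha=\gamma$ and $\beta,\gamma$ stay bounded away from 0, the bound in (a) has the correct order of magnitude, $1/(\beta+\gamma-1)$, as the parameters approach the connectivity threshold.
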